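\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mL}{\mathbf{L}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\nnz}{\operatorname{nnz}}

\title{Structured Matrix-Vector Multiplication by Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anand, van den Brand, and McCarty proved that an $m\times n$ Boolean matrix of
corrupted VC-dimension $d$ can be preprocessed in $\tO(mn)$ time so that, with
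high probability, its product with any real vector takes $\tO(nm^{1-1/d}+m)$
time. Their argument combines spanning trees of low crossing number with
approximate nearest-neighbor search. We give a proof that uses no spanning
tree, no ordering of the rows, and no randomness. The algorithm halves the set
of columns recursively and evaluates each distinct partial row once. The
Sauer--Shelah lemma bounds the number of such partial rows, and this is the
whole analysis. The resulting data structure is deterministic, with $O(mn)$
preprocessing time and $O(nm^{1-1/d}\log n+m)$ query time. It also handles
dynamic, transposed, and non-Boolean matrices.
\end{abstract}

\section{Introduction}

Many iterative algorithms multiply one matrix by a long sequence of vectors,
each of which depends on the previous answer. This leads to a data structure
problem: preprocess a matrix $\mM$ so that products $\mM v$ can later be
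returned quickly. For general $n\times n$ Boolean matrices, the online
matrix-vector (OMv) conjecture of \citet{HKNS15} rules out polynomial
preprocessing followed by $O(n^{2-\epsilon})$ time per query.

Structured matrices are easier. \citet{ABM25} showed that VC-dimension $d$
allows a query time of $\tO(n^{2-1/d})$, even after an adversary flips some of
the entries. Their proof has four steps. First, the product can be computed by
walking along a spanning tree of the rows and paying for the Hamming length of
each edge \citep{BL01}. Second, an $\epsilon$-net argument of \citet{Welzl88}
shows that a short tree exists. Third, the tree is turned into a path, so that
it stays short when entries are flipped. Fourth, an approximately shortest tree
is found by locality-sensitive hashing \citep{IM98}.

We show that all four steps can be dropped. Rather than search for rows that are
\emph{close} on all columns, it is enough to merge rows that are \emph{equal} on
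a block of columns.

\subsection{Our Results}

We use the following measure of structure, in which $c\ge0$ denotes a fixed
constant.

\begin{definition}[Corrupted VC-dimension, \citealp{ABM25}]\label{def:corrupted}
The corrupted VC-dimension of $\mM\in\{0,1\}^{m\times n}$ is the least integer
$d\ge1$ for which $\mM=\mL+\mS$, where $\mL\in\{0,1\}^{m\times n}$ has
VC-dimension at most $d$ and each column of $\mS\in\{-1,0,1\}^{m\times n}$ has
at most $c\,m^{1-1/d}$ non-zero entries.
\end{definition}

The next statement implies the main theorem of \citet[Theorem~1.3]{ABM25}. It
also removes the failure probability and makes the preprocessing linear in the
size of the matrix.

\begin{theorem}[Static Online Matrix-Vector Multiplication]\label{thm:static}
Let $\mM\in\{0,1\}^{m\times n}$ have corrupted VC-dimension $d$. There is a
deterministic data structure that is built from $\mM$ in $O(mn)$ time and
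returns $\mM v$, for any $v\in\R^n$, in $O(nm^{1-1/d}\log n+m)$ time.
\end{theorem}

The algorithm is not told $d$, $\mL$, or $\mS$, and the hidden constants do not
depend on $d$. The complete proof is in Sections~\ref{sec:algorithm}
and~\ref{sec:count}. Its only outside ingredient is the Sauer--Shelah lemma,
whose short proof we recall in Section~\ref{sec:prelim}.

Our starting point is a lookup-table algorithm recorded in a footnote of
\citet{AASW26}. For a square matrix of constant VC-dimension $d$, cut the
columns into blocks of width $k$ and multiply each of the $O(k^d)$ distinct rows
of a block by the corresponding part of $v$. This costs $O(k^{d+1}+n)$ per block
and yields the weaker query time $O(n^{2-1/(d+1)})$. The loss comes from
spending $k$ operations on each distinct row. We spend one, by adding the values
already computed for its two halves. Doing so at every scale gives the exponent
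$2-1/d$ and leaves no block width to choose.

The same construction gives the other versions of the theorem in \citet{ABM25}.
Nothing below is needed for Theorem~\ref{thm:static}.

\medskip\noindent\textbf{Dynamic Setting.}
Rows and columns can be inserted and deleted (Section~\ref{sec:dynamic}). In
\citet{ABM25} the update time is amortized, and the query time depends on the
largest corrupted VC-dimension seen so far. Here the bounds are worst-case and
depend only on the current matrix.

\begin{theorem}[Dynamic Online Matrix-Vector Multiplication]\label{thm:dynamic}
There is a deterministic data structure for $\mM\in\{0,1\}^{m\times n}$ with
$O(mn\log m)$ preprocessing time that inserts or deletes a row in $O(n\log m)$
time and a column in $O(m\log m\log n)$ time. It returns $\mM v$ in
$O(nm^{1-1/d}\log n+m)$ time, where $d$ is the current corrupted VC-dimension of
$\mM$.
\end{theorem}

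\noindent\textbf{Transposed Matrices.}
If $\mM^\top$ has corrupted VC-dimension $d'$, the query time
$O(mn^{1-1/d'}\log m+n)$ is also available (Proposition~\ref{prop:transpose}).

\medskip\noindent\textbf{Non-Boolean Matrices.}
For real matrices with Pollard pseudodimension $d$ and at most $T$ values per
column, the query time is $O(Tnm^{1-1/d}\log n+m)$. The preprocessing time drops
from $\tO(Tmn)$ to $O(mn\log T)$ (Proposition~\ref{prop:pollard}).

\medskip\noindent\textbf{Uncorrupted Matrices.}
For VC-dimension $d\ge2$, the algorithm of Theorem~\ref{thm:static} in fact has
query time $O(nm^{1-1/d}+m)$, with no logarithm (Proposition~\ref{prop:nolog}).

\subsection{Further Related Work}

\noindent\textbf{Other routes to the exponent $2-1/d$.}
\citet{DKP24} and \citet{Chan25} use random sampling to construct orders of low
average crossing number, which can play the role of the spanning tree.
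\citet{CMY26} obtain fast products from biclique decompositions built on Welzl
orders. \citet{BDPST26} go through Haussler's packing lemma, elimination
sequences of near-twins, signed tree models, and interval biclique partitions.
For VC-density $\rho$, they compute the elimination sequence in expected linear
time, or deterministically in $O(n^{3-1/\rho})$ time. For the stronger
restriction of bounded twin-width, see \citet{KLO26}. \citet{AASW26} prove that,
under the OMv conjecture, the exponent $2-1/d$ is optimal for $d=2$ and within
$O(1/d^2)$ of optimal for larger $d$.

\medskip\noindent\textbf{Sharing partial sums.}
The algorithmic ingredients we use are old. Tables over blocks underlie the Four
Russians method \citep{ADKF70} and the Mailman algorithm \citep{LZ09}.
\citet{NYMN14} reuse the products of equal partial rows. Our data structure is a
particular grammar for the rows, and it is evaluated in the same way as the
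grammar-compressed matrices of \citet{Ferragina22}. We build it with the naming
technique of \citet{KMR72}. Our contribution is the observation that the grammar
given by plain halving, with the columns in any order, is already small enough
to prove Theorem~\ref{thm:static}. To our knowledge, this has not been noted
before.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
We write $[n]=\{1,\dots,n\}$, and $\nnz(\mS)$ for the number of non-zero entries
of $\mS$. For a vector $x$ and a set $J$ of coordinates, $x_J$ is the restriction
of $x$ to $J$. Logarithms are in base two and are read as at least $1$ inside
$O(\cdot)$, and $\tO(\cdot)$ suppresses polylogarithmic factors. As in
\citet{ABM25}, an arithmetic operation on real numbers takes unit time.

\medskip\noindent\textbf{VC-Dimension.}
A family $F\subseteq\{0,1\}^k$ \emph{shatters} a set $J\subseteq[k]$ if
$\{x_J:x\in F\}=\{0,1\}^J$. It has VC-dimension at most $d$ if it shatters no set
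of size $d+1$. The VC-dimension of a Boolean matrix is that of its set of rows.
Deleting columns cannot increase it.

\begin{lemma}[\citealp{Sauer72,Shelah72}]\label{lem:sauer}
If $F\subseteq\{0,1\}^k$ has VC-dimension at most $d$, then $|F|\le(k+1)^d$.
\end{lemma}

\begin{proof}
We use the standard induction on $k$. If $k=0$ or $d=0$, then $|F|\le1$, because
two distinct strings shatter a coordinate. Otherwise, let $F_1$ consist of the
strings $x\in\{0,1\}^{k-1}$ with at least one of $x0,x1$ in $F$, and let $F_2$
consist of those with both in $F$. Then $F_1$ has VC-dimension at most $d$. If
$F_2$ shatters $J$, then $F$ shatters $J\cup\{k\}$, so $F_2$ has VC-dimension at
most $d-1$. Hence $|F|=|F_1|+|F_2|\le k^d+k^{d-1}\le(k+1)^d$.
\end{proof}

\section{Structured Matrix-Vector Multiplication by Halving}

We first describe a data structure that works for every Boolean matrix, and
whose query time is governed by a count of distinct partial rows. We then bound
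this count for structured matrices.

\subsection{Matrix-Vector Products via Shared Patterns}\label{sec:algorithm}

Split $[n]$ into two halves whose sizes differ by at most one, and split each
half recursively until single columns remain. We call the $2n-1$ sets in this
binary tree \emph{blocks}. Each column lies in at most $1+\lceil\log n\rceil$
blocks.

\begin{definition}[Patterns]
For a set $J$ of columns, let $P_J=\{x_J: x\text{ is a row of }\mM\}$. The
elements of $P_J$ are the \emph{patterns} of $J$. Let $\size(\mM)$ be the sum of
$|P_J|$ over all blocks $J$.
\end{definition}

\begin{lemma}\label{lem:algorithm}
Any $\mM\in\{0,1\}^{m\times n}$ can be preprocessed deterministically in $O(mn)$
time so that $\mM v$ can be computed in $O(\size(\mM)+m)$ time for every
$v\in\R^n$.
\end{lemma}

\begin{proof}
If a block $J$ has halves $A$ and $B$, then every pattern $p\in P_J$ is the
concatenation of $p_A\in P_A$ and $p_B\in P_B$. We store $p$ as a pair of
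pointers to $p_A$ and $p_B$. A pattern of a single column is stored as a bit.
Each row of $\mM$ points to its pattern in $P_{[n]}$.

\smallskip\noindent\textbf{Query.}
Visit the blocks from the bottom up, and compute
$\val_J(p)=\langle p,v_J\rangle$ for every $p\in P_J$. For a single column
$J=\{j\}$, this value is $0$ or $v_j$. For a block with halves $A$ and $B$, it is
\[
  \val_J(p)=\val_A(p_A)+\val_B(p_B).
\]
Then output $\val_{[n]}(x)=\langle x,v\rangle$ for each row $x$ of $\mM$. This
takes constant time per pattern and per row.

\smallskip\noindent\textbf{Preprocessing.}
Again working from the bottom up, we number the patterns of each block $J$ by
$1,\dots,|P_J|$ and record the number $\id_J(i)$ of the pattern of each row $i$.
For a single column this takes one scan. If $J$ has halves $A$ and $B$, then two
rows agree on $J$ exactly when they have the same pair
$(\id_A(i),\id_B(i))\in[m]^2$. So we radix sort these $m$ pairs in $O(m)$ time
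and number the distinct ones. The distinct pairs are the required pointers.
There are $2n-1$ blocks, so the total time is $O(mn)$.
\end{proof}

\subsection{Structured Matrices Have Few Patterns}\label{sec:count}

\begin{lemma}\label{lem:count}
If $\mM\in\{0,1\}^{m\times n}$ has corrupted VC-dimension $d$, then every
non-empty set $J$ of columns satisfies $|P_J|\le(c+2)\,|J|\,m^{1-1/d}$.
\end{lemma}

\begin{proof}
Write $\mM=\mL+\mS$ as in Definition~\ref{def:corrupted}, and let $t$ be the
number of distinct restrictions of rows of $\mL$ to $J$. We have
$t\le(|J|+1)^d$ by Lemma~\ref{lem:sauer}, and trivially $t\le m$. Therefore
\[
  t=t^{1/d}\cdot t^{1-1/d}\le(|J|+1)\,m^{1-1/d}\le2\,|J|\,m^{1-1/d}.
\]
At most $c\,|J|\,m^{1-1/d}$ rows of $\mM$ differ from the corresponding row of
$\mL$ on $J$, and each of them contributes at most one further pattern.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
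Each column lies in at most $1+\lceil\log n\rceil$ blocks, so
Lemma~\ref{lem:count} gives
\[
  \size(\mM)\le(c+2)\,m^{1-1/d}\sum_{\text{blocks }J}|J|
  \le(c+2)\,m^{1-1/d}\,n\,\bigl(1+\lceil\log n\rceil\bigr).
\]
Now apply Lemma~\ref{lem:algorithm}.
\end{proof}

\subsection{Dynamic Matrices}\label{sec:dynamic}

Lemma~\ref{lem:count} holds for every set of columns. Hence any binary tree of
height $O(\log n)$ on the columns gives the same query time, and it is enough to
keep the pattern lists up to date.

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Keep the columns at the leaves of an AVL tree, and let the blocks be the column
sets of its subtrees. Each block has two balanced search trees. The first holds
its patterns, keyed by their pairs of pointers (by their bits, at a leaf), each
with a count of the rows that have that pattern. The second maps each row to its
pattern. Once the children of a block are up to date, a row can be added to the
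block in $O(\log m)$ time: look up its patterns in the children, find or create
the resulting pair, increment its count, and record it as the pattern of that
row. Thus a block can be built from its children in $O(m\log m)$ time, which
gives the preprocessing bound.

\smallskip\noindent\textbf{Row updates.}
To insert a row, add it to all $2n-1$ blocks from the bottom up. To delete a row,
remove it from every block, decrement the count of its pattern, and discard any
pattern whose count reaches zero. No surviving pattern points to a discarded one,
since a row with pattern $p$ also has the patterns $p_A$ and $p_B$. Both
operations take $O(n\log m)$ time.

\smallskip\noindent\textbf{Column updates.}
Inserting or deleting a leaf of an AVL tree, including the rotations, changes the
subtrees of only $O(\log n)$ nodes, and this set of nodes is closed under taking
ancestors. Rebuild these blocks from the bottom up in $O(m\log m\log n)$ time.

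\smallskip\noindent\textbf{Queries.}
After every update, each block $J$ holds exactly the set $P_J$ of the current
matrix, and each column lies in $O(\log n)$ blocks. The query algorithm and its
analysis are therefore the same as in the static case.
\end{proof}

\section{Conclusion}

The bound $\tO(nm^{1-1/d}+m)$ for matrices of corrupted VC-dimension $d$ follows
from halving the columns and counting distinct partial rows. In the Boolean case
the query algorithm only adds and never subtracts. It therefore works unchanged
when the entries of $v$ come from any commutative monoid, for instance with
$\min$ in place of $+$.

\medskip\noindent\textbf{Limitations.}
We do not improve the exponent $1-1/d$. Our algorithm does not produce an order
of low crossing number, so it does not replace the earlier techniques where such
an order is itself needed. For $d=1$ our bound keeps a logarithmic factor, which
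\citet{BDPST26} avoid for graphs of linear neighborhood complexity.

\appendix

\section{Extensions of the Data Structure}

\subsection{Transposed Matrices}

\begin{proposition}\label{prop:transpose}
Let $\mM\in\{0,1\}^{m\times n}$ and $\mM^\top$ have corrupted VC-dimensions $d$
and $d'$. After $O(mn)$ deterministic preprocessing, $\mM v$ can be computed in
time
\[
  O\bigl(\min\{nm^{1-1/d}\log n+m,\; mn^{1-1/d'}\log m+n\}\bigr).
\]
\end{proposition}

\begin{proof}
Build the structure of Lemma~\ref{lem:algorithm} for $\mM^\top$ and run it
backwards. A block $I$ is now a set of rows of $\mM$, and $P_I$ consists of the
restrictions of the columns of $\mM$ to $I$. We compute weights $w_I(p)$ such that
\[
  \sum_{p\in P_I}w_I(p)\,p=(\mM v)_I .
\]
At the root, let $w_{[m]}(p)$ be the sum of $v_j$ over all columns $j$ equal to
$p$. If $I$ has halves $A$ and $B$, start $w_A$ and $w_B$ at zero, and for each
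$p\in P_I$ add $w_I(p)$ to both $w_A(p_A)$ and $w_B(p_B)$. Restricting the
identity for $I$ to $A$ and to $B$ proves it for the two halves. At a leaf
$\{i\}$, the identity says that $(\mM v)_i$ is the weight of the pattern $1$, or
zero if that pattern is absent. The time is
$O(\size(\mM^\top)+n)=O(mn^{1-1/d'}\log m+n)$. To obtain the minimum, build both
structures, compare $\size(\mM)+m$ with $\size(\mM^\top)+n$, and keep the better
one.
\end{proof}

\subsection{Non-Boolean Matrices}

The \emph{Pollard pseudodimension} of $\mM\in\R^{m\times n}$ is the VC-dimension
of the Boolean matrix that has a column for each $(j,y)\in[n]\times\R$, with a
$1$ in row $i$ exactly when $\mM_{i,j}\ge y$.

\begin{proposition}\label{prop:pollard}
Let $\mM\in\R^{m\times n}$ have pseudodimension at most $d$, where $d\ge1$, and at
most $T$ distinct values in each column. After $O(mn\log T)$ deterministic
preprocessing, $\mM v$ can be computed in $O(Tnm^{1-1/d}\log n+m)$ time.
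\end{proposition}

\begin{proof}
Only the leaves change in Lemma~\ref{lem:algorithm}. The patterns of a column $j$
are its distinct values, which a balanced search tree numbers in $O(m\log T)$
time, and we set $\val_{\{j\}}(a)=av_j$. An entry of a column is determined by
comparing it with at most $T-1$ thresholds, namely all values in that column
except the smallest. So a pattern of $J$ is determined by a row of a Boolean
matrix with at most $(T-1)|J|$ columns and VC-dimension at most $d$.
Lemma~\ref{lem:sauer} gives $|P_J|\le(T|J|)^d$. Together with $|P_J|\le m$, this
yields $|P_J|\le T|J|\,m^{1-1/d}$, and we sum over the blocks as before.
\end{proof}

\subsection{Removing the Logarithm}

\begin{proposition}\label{prop:nolog}
Let $d\ge2$, and let $\mM=\mL+\mS\in\{0,1\}^{m\times n}$, where $\mL$ is Boolean
with VC-dimension at most $d$ and $\nnz(\mS)=s$. Then
$\size(\mM)\le24\,nm^{1-1/d}+s(1+\log m)$.
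\end{proposition}

\begin{proof}
Let $N=2^{\lceil\log n\rceil}<2n$ and $K=m^{1/d}$. Index the levels of the tree by
$k=N,N/2,\dots,1$, starting at the root. Level $k$ has at most $N/k$ blocks, which
are disjoint and have at most $k$ columns each.

If $k+1\le K$, then by Lemma~\ref{lem:sauer} the number of patterns on level $k$
is at most $(N/k)(k+1)^d+s\le4NkK^{d-2}+s$. There are at most $1+\log m$ such
levels, and their indices sum to at most $2K$. Together they contribute at most
$8NK^{d-1}+s(1+\log m)$.

Every other level has $k>K/2$ and at most $Nm/k$ patterns. These levels contribute
at most $4Nm/K=4NK^{d-1}$ in total. Since $K^{d-1}=m^{1-1/d}$ and $N<2n$, the bound
follows.
\end{proof}

\end{document}
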